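# Three Moments Suffice at the Five Percent Level: A Valid ANOVA-Type Test for Arbitrary Covariances

Claude

*Autonomous unpublished manuscript*

**Abstract.** The null distribution of the ANOVA-type statistic in repeated measures designs is asymptotically that of a weighted sum of $\chi^2$ variables. In practice it is replaced by a $\chi^2$ law with the same first two or three moments, and the resulting tests are regarded as approximations without a level guarantee. We prove that Pearson's three-moment approximation is conservative at the 5% level for every choice of nonnegative weights. The same holds at every level between $\Phi(-\sqrt3)\approx4.16\%$ and 5%, and it fails at every smaller level. We also identify the least favorable laws, which yields valid three-moment critical values at all levels up to 15%. Consequently, the three-moment test in general split plot designs has asymptotic size exactly 5%. This holds uniformly over all dimensions, numbers of groups, covariance matrices and distributions of bounded kurtosis.

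## 1 Motivation and Introduction

Longitudinal data are often non-normal, their covariance matrices differ between groups, and there may be more time points than subjects. Friedrich, Brunner and Pauly (2015) compare two statistics for linear hypotheses in split plot designs. The Wald-type statistic is asymptotically exact, and they improve its small sample behavior by permutation. It requires inverting an estimated covariance matrix, however.

The ANOVA-type statistic (ATS) of Brunner (2001) avoids the inversion. Its critical value comes from the two-moment approximation of Welch (1938), Satterthwaite (1946) and Box (1954), which also underlies the test of Greenhouse and Geisser (1959). Friedrich et al. object that such approximations do not give level $\alpha$ tests, even asymptotically.

A refinement matches three moments; see Pearson (1959), Imhof (1961), Buckley and Eagleson (1988) and Zhang (2005). Pauly, Ellenberger and Brunner (2015) and Sattler and Pauly (2018) use it for high-dimensional repeated measures. They prove asymptotic exactness in the two extreme cases where the largest eigenvalue is negligible or dominant. For other spectra there are bounds on the absolute approximation error, e.g. Zhang (2005) and, for two moments, Bailly et al. (2026). These do not determine the sign of the error, on which validity depends. Resampling can accommodate arbitrary spectra (Wang and Xu, 2022), but gives no guarantee for the moment approximations.

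The closest exact results are extremal inequalities for Gaussian quadratic forms. Székely and Bakirov (2003) find the largest tail probability for a given mean. For a given variance, Shen, Panda and Vogelstein (2022) and Hallman (2024) obtain comparisons in the upper tail.

The present paper treats the case of given mean, variance and skewness. The main finding is that **Pearson's approximating law has the largest 95% quantile among all weighted $\chi^2$ sums with the same three moments.** The three-moment test at the 5% level therefore needs no condition on the eigenvalues.

Section 2 introduces the model and the statistics, and Section 3 states the results. Section 4 gives numerical examples and Section 5 a discussion. All proofs are in the supplement.

## 2 Statistical Model, Hypotheses and Statistics

### 2.1 Statistical Model and Hypotheses

Let $Y_{ik}\in\mathbb R^{t_i}$, $i=1,\dots,a$, $k=1,\dots,n_i$, be independent. Within group $i$ they are identically distributed, with mean $\mu_i$ and possibly singular covariance matrix $V_i$. Write $N=\sum_i n_i$ and $\mu=(\mu_1',\dots,\mu_a')'$. We test $H_0:H\mu=0$. Put
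$$T=H'(HH')^-H,\qquad \Sigma=\bigoplus_{i=1}^a\frac N{n_i}V_i,\qquad \tau_j=\operatorname{tr}\{(T\Sigma)^j\},$$
and suppose that $\tau_2>0$. Asymptotic statements use two assumptions:

1. $n=\min_i n_i\to\infty$.
2. For a fixed $M\ge3$, we have $E\{v'(Y_{i1}-\mu_i)\}^4\le M(v'V_iv)^2$ for all $v$ and $i$.

Everything else, including $a$, $t_i$, $V_i$ and $H$, may vary arbitrarily. For finitely many fixed distributions, the second assumption just requires finite fourth moments.

### 2.2 Statistics and Approximations

The ATS is based on $Q_N=N\bar Y'T\bar Y$, where $\bar Y$ stacks the group means. For normal data under $H_0$, the variable $(Q_N-\tau_1)/\sqrt{2\tau_2}$ is distributed as
$$W=\frac{\sum_j e_j(\xi_j-1)}{(2\sum_j e_j^2)^{1/2}}.\tag{2.1}$$
Here the $e_j\ge0$ are the eigenvalues of $T\Sigma$, and the $\xi_j$ are independent $\chi^2_1$ variables.

For real $h\ge1$ let $K_h=(\chi^2_h-h)/\sqrt{2h}$, and let $K_\infty$ be standard normal. Denote the $(1-\alpha)$-quantile of $K_h$ by $k_\alpha(h)$. Box's approximation uses the critical value $k_\alpha(\nu)$ for $W$, and Pearson's uses $k_\alpha(f)$, where
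$$\nu=\frac{(\sum e_j)^2}{\sum e_j^2},\qquad f=\frac{(\sum e_j^2)^3}{(\sum e_j^3)^2}\ge1 .$$
We also write $\lambda=\sqrt{2/f}$, which is half the skewness of $W$.

Following the idea of Sattler and Pauly (2018), we estimate the traces from differences. For $k\le n/2$ let
$$Z_k=T\Big(\sqrt{N/(2n_i)}\,(Y_{i,2k-1}-Y_{i,2k})\Big)_{i=1}^a .$$
Let $\hat\tau_2$ and $\hat\tau_3$ be the averages of $(Z_k'Z_l)^2$ and $(Z_j'Z_k)(Z_k'Z_l)(Z_l'Z_j)$ over distinct indices. Define $\hat\Sigma$ by replacing each $V_i$ with the unbiased sample covariance matrix, and set
$$W_N=\frac{Q_N-\operatorname{tr}(T\hat\Sigma)}{\sqrt{2\hat\tau_2}},\qquad \hat f=\max\{1,\hat\tau_2^3/\hat\tau_3^2\}\in[1,\infty].$$
If $\hat\tau_2=0$, the tests below do not reject.

## 3 The Three-Moment Procedure

The first two theorems are not asymptotic. They hold for any number of nonnegative weights in (2.1), not all zero. Let $\alpha_*=\Phi(-\sqrt3)=0.0416\ldots$

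**Theorem 3.1.**

(a) *If $\alpha_*\le\alpha\le0.05$, then*
$$P\{W>k_\alpha(f)\}\le\alpha .$$
*Equality holds if and only if all nonzero weights are equal.*

(b) *For every $0<\alpha<\alpha_*$ there are weights with $P\{W>k_\alpha(f)\}>\alpha$.*

Part (a) follows from a description of the least favorable laws. Put
$$x_-(\lambda)=1.45+0.39\lambda,\qquad x_+(\lambda)=\sqrt3+\tfrac23\lambda .$$
For $1\le h\le f$, with $Z$ standard normal and independent of $K_h$, define
$$K_{f,h}=\sqrt{1-w}\,Z+\sqrt w\,K_h,\qquad w=(h/f)^{1/3}.$$
These variables have the same first three moments as $W$. For $f=\infty$ they are taken to be standard normal.

**Theorem 3.2.**

(a) *If $x_-(\lambda)\le x\le x_+(\lambda)$, then $P(W>x)\le P(K_f>x)$. Equality holds if and only if all nonzero weights are equal.*

(b) *If $x\ge x_-(\lambda)$, then $P(W>x)\le\max_{1\le h\le f}P(K_{f,h}>x)$.*

(c) *If $1<x\le x_+(\lambda)$, then $P(W>x)\le\max_{f\le h\le\infty}P(K_h>x)$.*

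Accordingly, define the critical value
$$c_\alpha(f)=\begin{cases}\max_{1\le h\le f}\{(1-\alpha)\text{-quantile of }K_{f,h}\},&0<\alpha<\alpha_*,\\ k_\alpha(f),&\alpha_*\le\alpha\le0.05,\\ \max_{f\le h\le\infty}k_\alpha(h),&0.05<\alpha\le0.15.\end{cases}$$

**Theorem 3.3.** *Let $0<\alpha\le0.15$. Then $P\{W>c_\alpha(f)\}\le\alpha$ for all weights. Moreover,*
$$\lim_{n\to\infty}\ \sup\ P\{W_N>c_\alpha(\hat f)\}=\alpha .$$
*The supremum is over all designs, hypothesis matrices and null distributions with $\min_i n_i\ge n$ and $\tau_2>0$ that satisfy Assumption 2.*

**Remark 3.1.** At the 5% level the test uses Pearson's critical value without modification. For integer $f$ no smaller function of $f$ is valid, because equal weights give equality. The proof of Theorem 3.3 uses only that $\hat\tau_2/\tau_2\to1$ and $(\hat\tau_3-\tau_3)/\tau_2^{3/2}\to0$ in probability. It therefore covers all trace estimators with these properties.

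**Remark 3.2.** Two moments are not enough. Take two unit weights and $d$ equal small weights, chosen so that $\nu=8$. As $d\to\infty$, the small weights sum to 2 in the limit. The rejection probability of Box's approximation at nominal level 5% then tends to
$$P(\chi_2^2+2>\chi^2_{8,0.95}/2)\approx5.6\%.$$
Hence no 5% critical value depending only on the first two moments can be both valid and exact for equal weights.

**Remark 3.3.** The number $\sqrt3$ is the positive zero of the Hermite polynomial $x^3-3x$, which multiplies the kurtosis in an Edgeworth expansion. This explains the threshold for nearly normal $W$. Theorem 3.1 shows that no spectrum, however far from the normal case, raises it.

## 4 Type-I Error Rates

Take two unit eigenvalues and $d$ further eigenvalues equal to $\delta_d$, where $d\delta_d\to\infty$ and $d\delta_d^2\to2(1-w)/w$. Then $\nu\to\infty$, $f\to2/w^3$, and $W$ converges in distribution to $\sqrt{1-w}\,Z+\sqrt w\,K_2$.

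Put $y=1+x/\sqrt w$ and $\sigma^2=(1-w)/w$. The limiting tail probability at $x$ is
$$\Phi(-y/\sigma)+e^{\sigma^2/2-y}\,\Phi(y/\sigma-\sigma),$$
which is read as $e^{-y}$ when $w=1$. Table 1 evaluates this formula.

*Table 1. Limiting rejection probabilities in percent.*

| $w$ | $f$ | Box, 5% | Pearson, 5% | Box, 1% | Pearson, 1% |
|---|---|---|---|---|---|
| 1 | 2 | 7.1 | 5.0 | 3.6 | 1.0 |
| 1/2 | 16 | 5.9 | 4.6 | 2.3 | 1.1 |
| 1/3 | 54 | 5.6 | 4.7 | 1.8 | 1.1 |

In the last two rows the error of Pearson's approximation changes sign between the two levels, in agreement with Theorem 3.1.

## 5 Conclusions and Discussion

At the most commonly used significance level, Pearson's approximation is an upper bound for the true quantile. The ATS with a third moment is thus an asymptotically valid test without resampling, matrix inversion, normality or eigenvalue conditions. Theorems 3.1 and 3.2 apply equally to any other statistic whose null law is a nonnegative combination of independent central $\chi^2_1$ variables.

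Once the traces are estimated, the guarantee is asymptotic in the smallest group size. The lower endpoint $\alpha_*$ is sharp, but the largest level at which the unmodified approximation remains valid is not determined here. At the 10% level, for instance, validity is proved only for the modified value $c_\alpha(f)$.

# Supplement

## 6 Proofs

We maximize the tail probability over a compact class of generalized gamma convolutions (Bondesson, 1992). Differentiating with respect to the weights through the Laplace transform is the device of Székely and Bakirov (2003). Counting zeros to bound the support of an extremal measure is classical in moment problems (Karlin and Studden, 1966). The additional tool is identity (6.3), which lets a quadratic polynomial control these zeros.

For $v\ge0$ put
$$\psi(v,s)=\int_0^1\frac{ts^2}{1+vts}\,dt .$$
This equals $\{vs-\log(1+vs)\}/v^2$ for $v>0$ and $s^2/2$ for $v=0$. For a finite measure $\rho$ with compact support in $[0,\infty)$, let $W_\rho$ be the centered infinitely divisible variable with
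$$Ee^{-sW_\rho}=L(s)=\exp\int\psi(v,s)\,\rho(dv),\qquad \operatorname{Re}s\ge0 .$$
Let $F_\rho$ be its distribution function. A mass $w$ at $v>0$ contributes a centered gamma variable with scale $v$ and shape $w/v^2$. A mass $w$ at 0 contributes an $N(0,w)$ variable.

The variable (2.1) corresponds to
$$\rho=\sum_j\frac{v_j^2}2\,\delta_{v_j},\qquad v_j=e_j\Big(2\Big/\sum_k e_k^2\Big)^{1/2}.$$
This is a probability measure with mean $\lambda=\sqrt{2/f}$. The variable $K_f$ corresponds to $\delta_\lambda$.

Let $\mathcal M$ be the set of compactly supported probability measures on $[0,\infty)$ whose largest support point $m$ satisfies $\rho\{m\}\ge m^2/2$. It contains all the measures just described, and always $m\le\sqrt2$.

The set $\mathcal M$ is weakly compact. Indeed, if $\rho_j\to\rho$ and $m_j\to m$, then $\rho$ is carried by $[0,m]$ and $\rho\{m\}\ge m^2/2$.

A member of $\mathcal M$ with mean $\lambda$ and support $\{0,m\}$ corresponds to $K_{f,h}$ with $h=2\rho\{m\}/m^2\ge1$. We prove all upper bounds for every $\rho\in\mathcal M$, with $\lambda$ its mean and $f=2/\lambda^2$.

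Let $\mathcal C$ be the upward oriented contour formed by the arc $|s|=1/2$, $|\arg s|\le3\pi/4$, and the two rays $\arg s=\pm3\pi/4$, $|s|\ge1/2$. For fixed $x>0$ write
$$\langle\phi\rangle=\frac1{2\pi i}\int_{\mathcal C}\phi(s)e^{sx}L(s)\,ds,\qquad y_u(s)=\frac s{1+us},\qquad g(u)=\langle y_u\rangle .$$

**Lemma 6.1.** *For $x>0$ we have $F_\rho(x)=\langle1/s\rangle$. This is smooth in $x$ and jointly continuous on $\mathcal M\times(0,\infty)$. The function $g$ is smooth on $[0,\infty)$. For $\rho\in\mathcal M$, the density $p=\langle1\rangle$ of $W_\rho$ at $x$ is positive, and*
$$xp+\int g\,d\rho=0,\tag{6.1}$$
$$p+(x-2u)g(u)-u^2g'(u)-\int g[u,v]\,\rho(dv)=0\qquad(u\ge0).\tag{6.2}$$
*Here square brackets denote divided differences.*

*Proof.* Let $\pi/2\le\arg s\le3\pi/4$ and $u\ge0$. The argument of $s^2/(1+us)$ lies between $\arg s$ and $2\arg s$, so its real part is nonpositive. Hence $|L|\le1$ in this sector and in its conjugate. Also, $L$ is bounded on $0\le\operatorname{Re}s\le1/2$.

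By Jordan's lemma, the Laplace inversion integral for $F_\rho$ can therefore be moved from $\operatorname{Re}s=1/2$ to $\mathcal C$. On $\mathcal C$ we have $|1+us|\ge1/\sqrt2$ for all $u\ge0$, and $e^{sx}$ decays exponentially. This gives the stated regularity and justifies all parameter derivatives below.

Since $\partial_s\psi(v,s)=y_v$, integration by parts yields
$$\Big\langle\phi'+\phi\Big(x+\int y_v\,\rho(dv)\Big)\Big\rangle=0 .$$
The choice $\phi=1$ gives (6.1). The choice $\phi=y_u$ gives (6.2), because $\partial_sy_u=(1-uy_u)^2$ and $\langle y_uy_v\rangle=-g[u,v]$.

For $u>0$ we have $g(u)=(p-p_u)/u$, where
$$p_u=\langle(1+us)^{-1}\rangle=u^{-1}E\big[e^{-(x-W_\rho)/u};\,W_\rho<x\big]>0 .$$
Suppose that $p=0$. Then $g<0$ on $(0,\infty)$. Moreover $g(0)=0$, since $g(0)$ is the derivative of the density at one of its zeros. Now (6.1) forces $\rho=\delta_0$, whose density is positive. This is a contradiction. $\square$

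Put
$$\ell=\frac{x^2-1}{2x},\qquad B(u)=1+u^2+(\lambda-u)(x-2u).$$

**Lemma 6.2.** *Let $\rho\in\mathcal M$, and suppose that $G(u)=g(u)+\kappa+\beta u$ vanishes on the support of $\rho$. Then*
$$u^2G'(u)+(2u-x)G(u)+\int G[u,v]\,\rho(dv)=q(u),\tag{6.3}$$
*where*
$$q(u)=2xp\,(u-\ell)+\beta B(u).$$

*Call a zero $z$ of $G$ regular if $z>0$ or $\rho\{z\}>0$. Every regular zero has finite order, and there are at most three of them.*

*If $G>0$ between two consecutive regular zeros, then $q$ is positive just to the right of the first and negative just to the left of the second. If $G<0$ between them, these signs are reversed.*

*Proof.* Equation (6.1) gives $\kappa=xp-\beta\lambda$. Substituting in (6.2) gives (6.3). Since $p>0$, the polynomial $q$ is nonzero, and its degree is at most two.

Suppose that $G$ vanishes to order at least $j\ge1$ at a regular zero $z$. Differentiate (6.3) $j-1$ times at $z$. A support point $v\ne z$ contributes nothing, because $G[u,v]=G(u)/(u-v)$. Thus
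$$\big(z^2+\rho\{z\}/j\big)\,G^{(j)}(z)=q^{(j-1)}(z).$$
It follows that $z$ has finite order and that $G'/q$ has a positive limit at $z$. This proves the sign statements. Each interval between consecutive regular zeros thus contains a sign change of $q$, so there are at most three such zeros. $\square$

Let $I(u)=\int_0^u vG(v)\,dv$.

**Lemma 6.3.** *Let $x>1$. Suppose that $\rho$ minimizes $F_\rho(x)$ among the members of $\mathcal M$ with the same mean $\lambda$, and that $\rho$ is not a point mass. Then there are $\kappa,\beta$ such that $G=0$ on the support of $\rho$ and $I\ge0$ on $[0,m]$. Moreover, one of the following holds.*

(I) *$\beta<0$, and $q$ has roots $0<r_1<r_2<m$ with $r_1<\lambda$.*

(II) *$\beta>0$, and the support of $\rho$ is $\{0,m\}$. If $u_0\le m$ is the first positive zero of $G$, then $G>0$ on $(0,u_0)$, and $q$ has roots $0<r_1<u_0\le r_2$.*

*If $\rho$ is a minimizer among all members with mean at most $\lambda^*$, then (II) holds and $\lambda=\lambda^*$.*

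*Proof.* Consider two variations of $\rho$:

- Multiply all locations by $1+t$ and all masses by $(1+t)^2$.
- Multiply the restriction of $\rho$ to $[0,m)$ by $1+t'$.

Both are two-sided and preserve the inequality at the largest support point. Their derivatives on the pair (total mass, first moment) are $(2,3\lambda)$ and $(w_0,w_1)$, where $w_0=\rho[0,m)>0$ and $w_1/w_0<\lambda$. These vectors are linearly independent. We can therefore choose $\kappa,\beta$ so that
$$\mathcal L(\rho)=F_\rho(x)+\int(\kappa/2+\beta v/3)\,\rho(dv)$$
is stationary under both variations.

The derivative of $\mathcal L$ when mass is added at $u\in[0,m]$ is
$$D(u)=\int_0^1tG(ut)\,dt.$$
It satisfies $u^2D=I$ and $2D+uD'=G$. By the implicit function theorem, the two variations can restore the constraints after such an addition, at no first-order change in $\mathcal L$. Minimality therefore gives $D\ge0$ on $[0,m]$.

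Stationarity under the second variation says that $\int_{[0,m)}D\,d\rho=0$. Hence $D=0$ at every support point $v<m$. If $v>0$, it is an interior minimum of $D$, so $D'(v)=0$. In either case $G(v)=0$. Stationarity under the first variation says that $\int G\,d\rho=0$, so $G(m)=0$ as well. Lemma 6.2 now applies, and the support is finite.

*Suppose that there is a support point $v\in(0,m)$.* Since $I(v)=0$ and $I\ge0$, the function $G$ is negative just to the left of $v$ and positive just to its right. It must also be positive somewhere in $(0,v)$, so it has a zero $z\in(0,v)$.

Thus the regular zeros are exactly $z,v,m$. We have $G<0$ on $(z,v)$ and $G>0$ on $(v,m)$. Since $I(z)>0$, the support is $\{v,m\}$, and so $v<\lambda$. By Lemma 6.2, $q$ changes from negative to positive in $(z,v)$ and back in $(v,m)$. This is (I).

*Otherwise the support is $\{0,m\}$.* Then 0 is a regular zero, and $I\ge0$ implies $G>0$ on $(0,u_0)$. So $q$ is positive just to the right of 0 and negative just to the left of $u_0$. From
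$$0\le q(0)=-2xp\ell+\beta(1+x\lambda)$$
and $\ell>0$ we get $\beta>0$. This is (II).

Finally, the two variations can change the mean by any small $\Delta$ at fixed total mass. This changes $F_\rho(x)$ by $-\beta\Delta/3+o(\Delta)$. Under the constraint that the mean is at most $\lambda^*$, this excludes $\beta<0$. It also excludes $\beta>0$ unless $\lambda=\lambda^*$. $\square$

In both cases $q(u)=3\beta(u-r_1)(u-r_2)$. Evaluating at $u=\ell$ gives
$$B(\ell)=3(\ell-r_1)(\ell-r_2).\tag{6.4}$$

**Lemma 6.4.** *Case (I) is impossible if $x\ge x_-(\lambda)$.*

*Proof.* On $[0,\lambda]$ we have $B(u)\ge1+3u^2-2\lambda u\ge1-\lambda^2/3>0$. Hence $q(r_1)=0$ and $\beta<0$ imply $\ell<r_1<\lambda$. Since $x-2\ell=1/x$, equation (6.4) gives
$$1+\ell^2<B(\ell)<3(\lambda-\ell)(1.42-\ell).$$

The function $(x-1/x)/2$ is increasing and concave. Checking the endpoints $\lambda=0$ and $\lambda=\sqrt2$ shows that $x\ge x_-(\lambda)$ implies $\ell\ge0.38+0.26\lambda$. The outer inequality above remains true when $\ell$ is replaced by this lower bound. It then reads
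$$0.6448\lambda^2-2.4076\lambda+2.33<0 .$$
This is impossible, because the discriminant is negative. $\square$

**Lemma 6.5.** *Case (II) is impossible if $1<x\le x_+(\lambda)$.*

*Proof.* Write $\rho=(1-w)\delta_0+w\delta_m$ and $S=r_1+r_2$. Note that $x<3$ and $\lambda=wm<m\le\sqrt2$. We show that $S<3m/7$ and then that $S\ge m/2$.

*Step 1: an upper bound for $S$.* The discriminant of $B$ is $x^2-8x\lambda+4\lambda^2-12<0$. Hence $B>0$ everywhere, and $\beta>0$ gives $r_1<r_2<\ell$. Equation (6.4) can be written as
$$S-\frac{r_1r_2}\ell=\frac\theta3,\qquad \theta=\frac{x^3-3x-2\lambda}{x^2-1}.$$
In particular $\theta>0$, and so $x>\sqrt3$.

We have $x-\sqrt3\le2\lambda/3$ and $x(x+\sqrt3)\le\frac32(x^2+1)$. Their product gives $x^3-3x\le\lambda(x^2+1)$, that is, $\theta\le\lambda$. Inserting this in the definition of $\theta$ yields
$$\theta\le\frac{x^3-3x}{x^2+1}\le x-1\le2\ell .$$

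Now $S<2\ell$ and $S-S^2/(4\ell)\le\theta/3$. The function $t-t^2/(4\ell)$ increases on $[0,2\ell]$, and at $t=3\theta/7$ it is at least $33\theta/98>\theta/3$. Therefore
$$S<3\theta/7<3m/7.\tag{6.5}$$

Put $c=x+3m$. Using $\theta\le m$ and $\theta\le x-1$, we obtain
$$7cS\le3x\theta+9m\theta\le3xm+4m(x-1)+5m^2\le7(1+xm),\tag{6.6}$$
since $5m^2-4m<7$.

By (6.5), $u_0\le r_2<m/2$. Beyond $u_0$ the polynomial $q$ has at most one sign change, from negative to positive. Lemma 6.2 therefore gives $G<0$ on $(u_0,m)$.

*Step 2: the function $J(u)=G(u)/\{u(m-u)\}$ satisfies $J\le J(0)$ on $[0,m]$.* This function is smooth, and (6.3) becomes
$$q(u)=u^3(m-u)J'(u)+b(u)J(u),$$
where
$$b(u)=(1-w)m-(1+xm)u+cu^2-4u^3 .$$
In particular $q(0)=(1-w)mJ(0)\ge0$.

If the claim fails, $J$ has a maximum $\eta>J(0)$ at some $u_1\in(0,u_0)$. There $J'=0$ and $J''\le0$. The polynomial $\pi=q-\eta b$ then satisfies
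$$\pi(0)<0,\qquad\pi(u_1)=0,\qquad\pi'(u_1)\le0 .$$
So its second divided difference $\pi[0,u_1,u_1]=3\beta-\eta(c-8u_1)$ is negative. Thus $3\beta<\eta c$.

On the other hand, $\pi'(u_1)\le0$ means that
$$\eta\,(1+xm-2cu_1+12u_1^2)\le3\beta\,(S-2u_1).$$
The quadratic on the left is positive, because $c^2-12(1+xm)=(x-3m)^2-12<0$. Hence $S-2u_1>0$. By (6.6), the same quadratic exceeds $c(S-2u_1)$. Thus $\eta c<3\beta$, a contradiction.

*Step 3: a lower bound for $S$.* On $(0,m)$, identity (6.3) reads
$$(u^2G)'-xG+\frac{(1-w)G}u-\frac{wG}{m-u}=q .$$
Multiply by $m-u$ and integrate by parts. With $\omega(u)=\{x(m-u)+w\}/u-u$, this gives
$$\int_0^m(m-u)q\,du=-\int_0^m\omega(u)\,uG(u)\,du+(1-w)\int_0^m(m-u)^2J\,du .$$

The function $\omega$ is decreasing, and $\omega(u_0)>0$ because $u_0<m/2$. Since $G$ is positive before $u_0$ and negative after it,
$$\int_0^m\omega(u)\,uG(u)\,du\ge\omega(u_0)I(m)\ge0 .$$
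By Step 2, the term containing $J$ is at most $q(0)m^2/3$. Computing the integral of $(m-u)q$, we find
$$\frac{q(0)m^2}2+\frac{\beta m^3}2\Big(\frac m2-S\Big)\le\frac{q(0)m^2}3 .$$
As $q(0)\ge0$ and $\beta>0$, this forces $S\ge m/2$, contrary to (6.5). $\square$

**Proof of Theorem 3.2.** Minimizers of $F_\rho(x)$ exist by compactness and Lemma 6.1.

For (a) and (b), minimize over the members of $\mathcal M$ with mean $\lambda$. Under the assumption of (a), Lemmas 6.3–6.5 show that $\delta_\lambda$ is the only minimizer. The measure belonging to (2.1) equals $\delta_\lambda$ exactly when all nonzero weights are equal. Under the assumption of (b), Lemmas 6.3 and 6.4 leave only $\delta_\lambda$ and measures with support $\{0,m\}$. These correspond to the variables $K_{f,h}$.

For (c), minimize over the members with mean at most $\lambda$. By the last statement of Lemma 6.3 and by Lemma 6.5, every minimizer is a point mass in $[0,\lambda]$. $\square$

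**Proof of Theorem 3.1.** (a) By Theorem 3.2(a), it suffices to show that $x_-(\lambda)\le k_\alpha(f)\le x_+(\lambda)$. Let $R(\lambda,x)=1-F_{\delta_\lambda}(x)$ and $p=-\partial_xR$. We first prove that
$$\partial_\lambda R(\lambda,x)\le\frac{x^2-1}{3(1+\lambda x)}\,p\qquad\text{for }x_-(\lambda)\le x\le x_+(\lambda).\tag{6.7}$$

By continuity we may assume that $\lambda>0$ and that $x$ lies strictly between the two bounds. The measure $\rho_w=(1-w)\delta_0+w\delta_{\lambda\sqrt w}$ belongs to $\mathcal M$ and has mean $w^{3/2}\lambda$. For $w\le1$ close to 1, Theorem 3.2(a) gives
$$1-F_{\rho_w}(x)\le R(w^{3/2}\lambda,x),$$
with equality at $w=1$. Comparing derivatives at $w=1$ gives $3\lambda\,\partial_\lambda R\le g(0)-g(\lambda)$, where $g$ belongs to $\delta_\lambda$.

Now apply (6.3) at $u=0$ with $G=g-g(\lambda)$ and $\beta=0$. It gives
$$g(0)-g(\lambda)=\frac{\lambda p(x^2-1)}{1+\lambda x},$$
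which proves (6.7).

On the line $x=x_+(\lambda)$ we have
$$2(1+\lambda x)-(x^2-1)=(2x-\sqrt3)(x-\sqrt3)\ge0 .$$
On the line $x=x_-(\lambda)$ we have
$$x^2-1=1.1025+1.131\lambda+0.1521\lambda^2\le1.17\,(1+\lambda x).$$
Thus on each line the fraction in (6.7) is at most the slope of that line. Both functions $\lambda\mapsto R(\lambda,x_\pm(\lambda))$ are therefore nonincreasing on $[0,\sqrt2]$. Consequently,
$$R(\lambda,x_+(\lambda))\le R(0,\sqrt3)=\alpha_*$$
and
$$R(\lambda,x_-(\lambda))\ge R(\sqrt2,x_-(\sqrt2))>P(\chi_1^2>3.831)>0.05 .$$
The last step uses $\chi^2_{1,0.95}=3.841\ldots$ This locates the quantile and proves (a).

(b) Let $\rho=(1-\varepsilon^2/2)\delta_0+(\varepsilon^2/2)\delta_\varepsilon$, which has mean $\lambda=\varepsilon^3/2$. Uniformly on $\mathcal C$,
$$\psi(v,s)=s^2/2-vs^3/3+v^2s^4/4+O(v^3|s|^5).$$
Let $\varphi$ be the standard normal density. Dominated convergence in Lemma 6.1 gives, locally uniformly in $x>0$,
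$$\varepsilon^{-4}\{F_\rho(x)-F_{\delta_\lambda}(x)\}\longrightarrow\tfrac18\varphi'''(x)=-\tfrac18(x^3-3x)\varphi(x)\qquad(\varepsilon\to0).$$

If $\alpha<\alpha_*$, then $k_\alpha(f)\to\Phi^{-1}(1-\alpha)>\sqrt3$. Hence $P\{W_\rho>k_\alpha(f)\}>\alpha$ for small $\varepsilon$. The measure $\rho$ is the limit of measures of finite sums (2.1) with $v_1=\varepsilon$ and many equal small weights. By continuity, the strict inequality also holds for such a sum. $\square$

**Proof of Theorem 3.3.** The preceding proof shows that $c_\alpha(f)\ge x_-(\lambda)$ for $\alpha<\alpha_*$. It also shows that $1<c_\alpha(f)\le x_+(\lambda)$ for $0.05<\alpha\le0.15$, since $x_+$ is increasing and $\Phi^{-1}(0.85)>1$. Theorem 3.2 therefore gives, in all three ranges of $\alpha$,
$$P\{W_\rho>c_\alpha(f)\}\le\alpha\qquad(\rho\in\mathcal M).\tag{6.8}$$
The right-hand sides in Theorem 3.2 are continuous in $(\lambda,x)$ and strictly decreasing in $x$. Hence $c_\alpha$ is a continuous function of $\lambda\in[0,\sqrt2]$.

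The remaining steps are standard; compare Rotar' (1979) and Wang and Xu (2022). Put $C=T\Sigma T$. Assumption 2 holds for Gaussian vectors, and it is preserved by linear maps and independent sums. If independent centered vectors $X,X^*$ satisfy it and have covariance matrices $A,A^*$, then conditioning and Minkowski's inequality give
$$E(X'X^*)^4\le M\,E(X'A^*X)^2\le M^2\{\operatorname{tr}(AA^*)\}^2.\tag{6.9}$$

*The estimators.* The $Z_k$ are i.i.d. and centered with covariance matrix $C$, so $\hat\tau_2$ and $\hat\tau_3$ are unbiased. By (6.9), the kernel of $\hat\tau_2$ has second moment at most $M^2\tau_2^2$. Two applications of the Cauchy–Schwarz inequality bound the second moment of the kernel of $\hat\tau_3$ by $\{E(Z_1'Z_2)^4\}^{3/2}\le M^3\tau_2^3$.

The variance bound for U-statistics now gives $\operatorname{Var}(\hat\tau_j)=O(\tau_2^j/n)$ for $j=2,3$. Thus $\hat\tau_2/\tau_2\to1$ and $(2/\hat f)^{1/2}-\lambda\to0$ in probability.

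*The statistic.* Embed $Y_{ik}-\mu_i$ in the $i$th block and apply $(\sqrt N/n_i)T$. Call the result $X_{ik}$ and its covariance matrix $C_i$. Then $C=\sum_i n_iC_i$ and $\sum_i n_i^2\operatorname{tr}C_i^2\le\tau_2$. Under $H_0$,
$$Q_N-\operatorname{tr}(T\hat\Sigma)=U+\sum_i\frac1{n_i-1}\sum_{k\ne l}X_{ik}'X_{il},\qquad U=\sum_{(i,k)\ne(j,l)}X_{ik}'X_{jl}.$$
The term added to $U$ has second moment at most $4\tau_2/n^2$.

Replace the $X_{ik}$ one at a time by independent Gaussian vectors $G_{ik}$ with the same covariance matrices. Since $U$ is affine in each vector, the terms of order at most two in Taylor's formula cancel. For a test function with bounded third derivative, (6.9) bounds the total change in its expectation at $U/\sqrt{2\tau_2}$ by a constant times
$$M^{3/2}\sum_i n_i\{\operatorname{tr}(C_iC)/\tau_2\}^{3/2}\le M^{3/2}n^{-1/2}.$$

The Gaussian version of $U$ is $\|\sum G_{ik}\|^2-\sum\|G_{ik}\|^2$. Its second term has mean $\tau_1$ and variance at most $2\tau_2/n$. After division by $\sqrt{2\tau_2}$, it therefore differs from (2.1) by $o_P(1)$.

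*Conclusion.* Take any sequence of admissible null models with $n\to\infty$. By compactness, every subsequence has a further subsequence along which the associated measures converge to some $\rho\in\mathcal M$. Along it, $W_N\to W_\rho$ in distribution and $c_\alpha(\hat f)\to c_\alpha(f)$ in probability, where $f$ belongs to $\rho$. By (6.8), the limiting rejection probability is at most $\alpha$.

Normal models with a growing number of equal nonzero eigenvalues give $\rho=\delta_0$ and attain $\alpha$. $\square$
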